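\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A uniform count of Juddian points]{A uniform count of Juddian points for the quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Rudnick found the leading asymptotics, as $N\to\infty$, of the number of couplings $g\le\Gamma$ for which $N-g^2$ is a doubly degenerate (Juddian) eigenvalue of the quantum Rabi Hamiltonian, with $\Gamma$ and the level splitting fixed. We express this number through an elliptic integral with an error smaller than one, for every $N$, every $\Gamma$ and every level splitting. For bounded parameters we give an asymptotic expansion of the individual Juddian couplings, which determines the count exactly for almost all $N$. We also show that any given Rabi Hamiltonian has only $O(T^\varepsilon)$ Juddian eigenvalues below $T$. The proofs rest on a Sturm--Liouville equation attached to the constraint polynomials.
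\end{abstract}

\maketitle

\section{Introduction}

The quantum Rabi model is the basic model of a two-level atom coupled to one mode of a quantized field. In units where the mode has frequency one, its Hamiltonian is
\[
H_{g,\Delta}=\mathbf a^\dagger\mathbf a+\Delta\sigma_z+g\sigma_x(\mathbf a+\mathbf a^\dagger).
\]
Here $\mathbf a^\dagger,\mathbf a$ are the ladder operators of the mode, $\sigma_x,\sigma_z$ are Pauli matrices, $2\Delta>0$ is the level splitting and $g>0$ is the coupling. An eigenvalue of $H_{g,\Delta}$ is either simple or double. The double ones are called Juddian. They have the form $N-g^2$ with $N\ge1$ an integer, and $N-g^2$ is Juddian precisely when
\[
P_N(4g^2,\Delta^2)=0,
\]
where $P_N$ is the $N$-th constraint polynomial \cite{Kus,Braak,KRBW}. For given $N$ and $\Delta$, the positive solutions $g$ can be listed in increasing order as $g_{N,k}(\Delta)$, where $k$ runs over the integers with $\Delta<k\le N$ (see \S\ref{sec:background}). Set
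\[
\J_N(\Gamma,\Delta)=\#\{0<g\le\Gamma:\ N-g^2\text{ is a Juddian eigenvalue of }H_{g,\Delta}\}.
\]

Kumar and Rudnick \cite[Theorem 1.1]{KR} proved that for fixed $\Gamma$ and $\Delta$,
\begin{equation}\label{eq:KR}
\J_N(\Gamma,\Delta)\sim\frac4\pi\Gamma\sqrt N,\qquad N\to\infty .
\end{equation}
In particular the parameters admitting a Juddian eigenvalue are dense, as predicted in \cite[Conjecture 6.1]{RBW}. We know of no earlier version of \eqref{eq:KR} with a remainder term, or with $\Gamma$ and $\Delta$ allowed to vary.

Our main result gives $\J_N(\Gamma,\Delta)$ to within one, for all values of the three parameters. Throughout the paper $\nu=N+\frac12$. For $g^2+\Delta\le\nu$ define the complete elliptic integral
\[
\Phi_N(g,\Delta)=\frac2\pi\int_0^{\pi/2}\sqrt{\Delta^2+4g^2\sin^2\theta\,(\nu-g^2\cos^2\theta)}\;d\theta .
\]
We will see that every $g=g_{N,k}(\Delta)$ satisfies $g^2+\Delta\le\nu$, so that nothing is lost by working in this range.

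\begin{thm}\label{thm:main}
Let $N\ge1$ and $\Delta>0$. For every integer $k$ with $\Delta<k\le N$,
\begin{equation}\label{eq:quant}
k-\tfrac12<\Phi_N\bigl(g_{N,k}(\Delta),\Delta\bigr)<k .
\end{equation}
Moreover, for every $\Gamma>0$ with $\Gamma^2+\Delta\le\nu$,
\begin{equation}\label{eq:count}
\bigl\lfloor\Phi_N(\Gamma,\Delta)\bigr\rfloor\le\J_N(\Gamma,\Delta)+\lfloor\Delta\rfloor\le\bigl\lfloor\Phi_N(\Gamma,\Delta)+\tfrac12\bigr\rfloor .
\end{equation}
\end{thm}

Thus $\J_N$ differs from $\Phi_N-\lfloor\Delta\rfloor$ by less than one, and it is determined exactly whenever the fractional part of $\Phi_N$ is less than $\frac12$. The upper bound in \eqref{eq:quant} is best possible, since $g_{N,k}(\Delta)\to0$ as $\Delta\uparrow k$ and $\Phi_N(0,k)=k$.

Directly from the definition, $\frac4\pi\Gamma\sqrt{\nu-\Gamma^2}\le\Phi_N(\Gamma,\Delta)\le\Delta+\frac4\pi\Gamma\sqrt\nu$. Hence, for $\Gamma^2+\Delta\le\nu$ and with an absolute implied constant,
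\begin{equation}\label{eq:simple}
\J_N(\Gamma,\Delta)=\frac4\pi\Gamma\sqrt N+O\Bigl(1+\Delta+\frac{\Gamma^3}{\sqrt N}\Bigr).
\end{equation}
So the remainder in \eqref{eq:KR} is bounded, and \eqref{eq:KR} persists as long as $\Gamma=o(\sqrt N)$ and $1+\Delta=o(\Gamma\sqrt N)$. Beyond this range Theorem~\ref{thm:main} gives new limit laws. For instance, for fixed $\Gamma,\delta>0$,
\[
\frac{\J_N(\Gamma,\delta\sqrt N)}{\sqrt N}\to\frac2\pi\int_0^{\pi/2}\sqrt{\delta^2+4\Gamma^2\sin^2\theta}\;d\theta-\delta,
\]
and for fixed $c,\delta>0$ with $c^2+\delta\le1$,
\[
\frac{\J_N(c\sqrt N,\delta N)}{N}\to\frac2\pi\int_0^{\pi/2}\sqrt{\delta^2+4c^2\sin^2\theta\,(1-c^2\cos^2\theta)}\;d\theta-\delta .
\]

For bounded parameters, which is the setting of \eqref{eq:KR}, we locate the Juddian points more precisely. Let $\gamma$ denote Euler's constant.

\begin{thm}\label{thm:fine}
Fix $B>0$. Suppose that $\Delta<k\le N$, $\Delta\le B$ and $g_{N,k}(\Delta)\le B$, and put $\kappa=\pi(k-\frac14)$. Then
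\begin{equation}\label{eq:fine}
4\sqrt\nu\,g_{N,k}(\Delta)=\kappa-\frac{\Delta^2(\log4\kappa+\gamma)-\frac18}{\kappa}+\frac{\kappa^3}{96\nu^2}+O_B\Bigl(\frac{\log^2\kappa}{\kappa^2}\Bigr).
\end{equation}
Moreover, for fixed $\Gamma,\Delta>0$, the identity
\begin{equation}\label{eq:exact}
\J_N(\Gamma,\Delta)=\Bigl\lfloor\frac4\pi\Gamma\sqrt N+\frac14\Bigr\rfloor-\lfloor\Delta\rfloor
\end{equation}
holds for all $N\le T$ with at most $O_{\Gamma,\Delta}(\sqrt T\log T)$ exceptions.
\end{thm}

A single Hamiltonian $H_{g,\Delta}$ is expected to have only finitely many Juddian eigenvalues \cite{KR}. The eigenvalue asymptotics of Boutet de Monvel and Zielinski \cite{BZ} force $\cos(4g\sqrt N-\frac\pi4)=O(N^{-1/4+\varepsilon})$ when $N-g^2$ is Juddian, which leaves $O(T^{3/4+\varepsilon})$ candidates $N\le T$. We do not prove finiteness, but we remove the power of $T$.

\begin{thm}\label{thm:sparse}
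For all $g,\Delta>0$ and $\varepsilon>0$,
\[
\#\{N\le T:\ N-g^2\text{ is a Juddian eigenvalue of }H_{g,\Delta}\}\ll_{g,\Delta,\varepsilon}T^\varepsilon .
\]
\end{thm}

\subsection{About the proofs}

In \cite{KR}, the zeros of $P_N(\cdot,y)$ are compared with Laguerre zeros by deleting $m$ rows and columns of a tridiagonal matrix. This costs about $m+\sqrt N/m$ zeros, hence at least $N^{1/4}$. We instead view $P_N$ as the characteristic polynomial of a differential operator. The point $g_{N,k}(\Delta)$ then corresponds to a solution, with $k-1$ zeros, of a Sturm--Liouville equation on a finite interval, and $\pi\Phi_N$ is the action integral of that equation. Links between Juddian points and quasi-exactly solvable Schr\"odinger equations were found earlier by Ko\c{c}, Koca and T\"ut\"unc\"uler \cite{KKT} and by Guan, Li, Dunning and Batchelor \cite{GLDB}.

For Theorem~\ref{thm:main} we use the Liouville transformation and Sturm comparison, as is classical for zeros of orthogonal polynomials \cite[Chapter VI]{Szego}. The main new step is Proposition~\ref{prop:potential}: for all values of the parameters, the transformed potential lies pointwise between the potentials of the Legendre polynomials and of the Jacobi polynomials with parameters $(1,0)$.

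For Theorems~\ref{thm:fine} and~\ref{thm:sparse} we write the Juddian condition as $\Theta(4g\sqrt\nu)=\pi k$, with a phase $\Theta$ which is holomorphic in a sector. The Juddian eigenvalues of a fixed Hamiltonian then give integer points $(N,k)$ on an analytic curve. This curve is close to a parabola, and a parabola may carry $\gg\sqrt T$ integer points with $N\le T$. However, the logarithm in \eqref{eq:fine} keeps our curve from meeting any algebraic curve of given degree too often, and we conclude by the determinant method of Bombieri and Pila \cite{BP}.

\section{Preliminary results}

We write $x=4g^2$ and $y=\Delta^2$.

\subsection{Background on constraint polynomials}\label{sec:background}

The constraint polynomial is $P_N=P^{(N)}_N$, where $P_0^{(N)}=1$, $P_1^{(N)}=x+y-1$ and
\begin{equation}\label{eq:Kus}
P^{(N)}_j=(jx+y-j^2)P^{(N)}_{j-1}-j(j-1)(N-j+1)\,x\,P^{(N)}_{j-2}
\end{equation}
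for $2\le j\le N$, see \cite{Kus}. In particular $P_N(0,y)=\prod_{j=1}^N(y-j^2)$. We use the determinant formula of \cite[Corollary 3.4]{KRBW}, in the form given in \cite[Lemma 2.4]{KR}:
\[
P_N(x,y)=N!\,\det\bigl(xI-(M_N-yD_N^{-1})\bigr).
\]
Here $D_N=\operatorname{diag}(1,\dots,N)$, and $M_N$ is the symmetric tridiagonal matrix with $(j,j)$ entry $2(N-j)+1$ and $(j,j+1)$ entry $N-j$.

The following consequences appear in \cite{KR}, see also \cite[\S4.2]{BL}. The zeros $\alpha_1(y)<\dots<\alpha_N(y)$ of $P_N(\cdot,y)$ are real and simple, because the entries next to the diagonal are nonzero. By Weyl's inequality the difference quotients of $\alpha_k$ lie in $[-1,-1/N]$, so each $\alpha_k$ is continuous, strictly decreasing, and has exactly one zero. Comparing with $P_N(0,y)$ gives $\alpha_k(k^2)=0$. Hence $\alpha_k(\Delta^2)>0$ if and only if $k>\Delta$, and for these $k$ we put
\[
g_{N,k}(\Delta)=\tfrac12\sqrt{\alpha_k(\Delta^2)} .
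\]

\begin{lem}\label{lem:range}
If $g=g_{N,k}(\Delta)$, then $g^2+\Delta\le\nu$.
\end{lem}

\begin{proof}
By Gershgorin's theorem, for some $1\le j\le N$,
\[
4g^2\le4(N-j)+2-\frac{\Delta^2}{j}=4\nu-\Bigl(4j+\frac{\Delta^2}{j}\Bigr)\le4\nu-4\Delta . \qedhere
\]
\end{proof}

\subsection{The action integral}

Put
\[
q(w)=x^2w^2+x(4\nu-x)w+4y ,
\]
so that
\begin{equation}\label{eq:action}
\pi\Phi_N(g,\Delta)=\int_0^{\pi/2}\sqrt{q(\sin^2\theta)}\,d\theta .
\end{equation}
The condition $g^2+\Delta\le\nu$ reads $4\nu-x\ge4\sqrt y$. For $x,y>0$ it implies that
\begin{equation}\label{eq:factor}
q(w)=x^2(w+w_1)(w+w_2)\quad\text{with real } w_1,w_2>0 .
\end{equation}

\begin{lem}\label{lem:monotone}
Let $0<\Delta<\nu$. As $g$ increases from $0$ to $\sqrt{\nu-\Delta}$, the function $\Phi_N(g,\Delta)$ increases strictly from $\Delta$ to $\nu$.
\end{lem}

\begin{proof}
Clearly $\Phi_N(0,\Delta)=\Delta$. If $g^2=\nu-\Delta$, then $q(w)=(xw+2\Delta)^2$ and $\Phi_N=x/4+\Delta=\nu$. In between, $4\nu\ge x$ gives $\partial q/\partial x\ge xw(2w-1)$. So, with $w=\sin^2\theta$,
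\[
\frac{\partial\Phi_N}{\partial x}\ge\frac{x}{2\pi}\int_0^{\pi/2}\frac{w}{\sqrt{q(w)}}\,(2w-1)\,d\theta .
\]
By \eqref{eq:factor}, $w/\sqrt{q(w)}$ is strictly increasing. Pairing $\theta$ with $\frac\pi2-\theta$ shows that the integral is positive.
\end{proof}

\subsection{A differential equation}

Consider the operator
\[
\mathcal TF=w(w-1)F''+w\bigl(1+x(w-1)\bigr)F'-xNwF .
\]

\begin{lem}\label{lem:ode}
Let $1\le k\le N$, $0<y\le k^2$ and $x=\alpha_k(y)$. There is a real polynomial $F$ with $\mathcal TF=yF$, $F(0)=0$ and $F'(0)=1$, which has exactly $k-1$ zeros in $(0,1)$.
\end{lem}

\begin{proof}
We have
\[
\mathcal Tw^j=-j(j-1)w^{j-1}+(j^2-jx)w^j-x(N-j)w^{j+1}.
\]
So $\mathcal T$ preserves the span of $w,\dots,w^N$, and in this basis the leading principal minors of $y-\mathcal T$ satisfy \eqref{eq:Kus}. Thus $\det(y-\mathcal T)=P_N(x,y)=0$, and there is an eigenvector $F=\sum_{j=1}^Nc_jw^j$. With $c_0=0$, its coefficients satisfy
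\[
j(j+1)c_{j+1}=(j^2-jx-y)c_j-x(N-j+1)c_{j-1},\qquad1\le j<N .
\]
Hence $c_1\ne0$, and we normalize $c_1=1$. Then $F$ varies continuously along the curve $y\mapsto(\alpha_k(y),y)$.

If $F$ had leading term $c(w-1)^m$ at $w=1$ with $m\ge1$, then $\mathcal TF-yF$ would have leading term $cm^2(w-1)^{m-1}$. So $F(1)\ne0$. The zeros of $F$ in $(0,1)$ are simple, since the equation is regular there. Thus $F(w)/w$ has only simple zeros in $[0,1]$ and none at the endpoints, so their number is constant along the curve. At $(x,y)=(0,k^2)$ the recursion gives $F(w)/w={}_2F_1(1-k,1+k;2;w)$. This is a multiple of the Jacobi polynomial of degree $k-1$ with parameters $(1,0)$, evaluated at $1-2w$, and so it has $k-1$ zeros in $(0,1)$.
\end{proof}

For $R(w)=e^{xw/2}F(w)$, the equation $\mathcal TF=yF$ becomes
\begin{equation}\label{eq:R}
\bigl((1-w)R'\bigr)'+\frac{q(w)}{4w}R=0 .
\end{equation}
Substituting $w=\sin^2\theta$, we find that $u(\theta)=\sqrt{\cot\theta}\,R(\sin^2\theta)$ satisfies
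\begin{equation}\label{eq:u}
u''+\Bigl(q(\sin^2\theta)-\frac{h(\theta)}4\Bigr)u=0,\qquad h(\theta):=\frac3{\sin^2\theta}-\frac1{\cos^2\theta}.
\end{equation}
Call a function on $(0,\frac\pi2)$ \emph{admissible} if it is $\sqrt{\sin2\theta}$ times a smooth real function on $[0,\frac\pi2]$. Since $R(0)=0$, the function $u$ is admissible. It has $k-1$ zeros in $(0,\frac\pi2)$.

We need the following form of Sturm's comparison theorem.

\begin{lem}\label{lem:sturm}
Let $Q_1<Q_2$ be continuous on $(0,\frac\pi2)$, and let $Y_1,Y_2$ be admissible solutions of $Y_j''+Q_jY_j=0$ with finitely many zeros. Then $Y_2$ has more zeros in $(0,\frac\pi2)$ than $Y_1$.
\end{lem}

\begin{proof}
The zeros of $Y_1$ cut $(0,\frac\pi2)$ into open intervals, and it suffices to show that $Y_2$ vanishes in each. If not, we may assume that $Y_1,Y_2>0$ on one of them, say $(a,b)$. There $W=Y_1'Y_2-Y_1Y_2'$ has derivative $(Q_2-Q_1)Y_1Y_2>0$. By admissibility $W$ tends to zero at $0$ and at $\frac\pi2$, while $W=Y_1'Y_2$ at a zero of $Y_1$. In all cases $W(a+)\ge0\ge W(b-)$, a contradiction.
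\end{proof}

\section{Proof of the uniform count}

In this section $\Delta<k\le N$, $g=g_{N,k}(\Delta)$ and $\Phi=\Phi_N(g,\Delta)$. By Lemma~\ref{lem:range}, the factorization \eqref{eq:factor} holds.

\subsection{The Liouville transformation}

Let
\[
\psi(\theta)=\frac1{2\Phi}\int_0^\theta\sqrt{q(\sin^2\vartheta)}\,d\vartheta .
\]
By \eqref{eq:action} and \eqref{eq:factor}, this is a smooth, increasing and convex diffeomorphism of $[0,\frac\pi2]$. Define $U$ by $U(\psi(\theta))=\sqrt{\psi'(\theta)}\,u(\theta)$. Then $U$ is admissible and has $k-1$ zeros, and \eqref{eq:u} becomes
\begin{equation}\label{eq:U}
\frac{d^2U}{d\psi^2}+\Bigl(4\Phi^2-\frac{\Omega}{4\psi'^2}\Bigr)U=0,\qquad
\Omega=h(\theta)+2\Bigl(\frac{\psi''}{\psi'}\Bigr)'-\Bigl(\frac{\psi''}{\psi'}\Bigr)^2 ,
\end{equation}
where primes denote derivatives in $\theta$. With $w=\sin^2\theta$, set
\[
s=\frac{w}{2q}\frac{dq}{dw}=\frac12\sum_{j=1}^2\frac{w}{w+w_j},\qquad
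\tau=w\frac{ds}{dw}=\frac12\sum_{j=1}^2\frac{ww_j}{(w+w_j)^2}.
\]
Then $0<\tau<s<1$. Since $\psi''/\psi'=2s\cot\theta$ and $s'=2\tau\cot\theta$,
\begin{equation}\label{eq:Omega}
\Omega=h(\theta)+(8\tau-4s-4s^2)\cot^2\theta-4s .
\end{equation}

By \eqref{eq:factor}, $\sqrt q$ is a geometric mean of two positive affine functions, hence concave on $[0,1]$. Bounding it by its tangent line at $w$ gives
\begin{equation}\label{eq:tangent}
\frac{\psi'(\vartheta)}{\psi'(\theta)}\le1-s+s\,\frac{\sin^2\vartheta}{\sin^2\theta},\qquad0\le\vartheta\le\frac\pi2,
\end{equation}
where $s$ is evaluated at $\theta$.

\subsection{Bounds for the potential}

\begin{lem}\label{lem:E}
Let $E(t)=3/t^2-h(t)$. Then $(\frac\pi2-t)^2E(t)$ is positive and increasing on $(0,\frac\pi2)$.
\end{lem}

\begin{proof}
We have
\[
\csc^2t=\frac1{t^2}+\sum_{n\ge1}\frac{2(2n-1)\zeta(2n)}{\pi^{2n}}\,t^{2n-2},\qquad\sec^2t=4\csc^22t-\csc^2t .
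\]
Hence $E(\pi z/2)=8\pi^{-2}G(z)$ for $0<z<1$, where
\[
G(z)=\sum_{n\ge1}(2n-1)d_nz^{2n-2},\qquad d_n=(1-4^{1-n})\zeta(2n).
\]
Here $d_1=0$, and the bounds $1<\zeta(2n)\le1+3\cdot4^{-n}$ give $d_n<1-4^{-n}<d_{n+1}$. Therefore $G>0$ and
\[
(1-z^2)zG'-(1+3z^2)G=\sum_{n\ge2}(2n-1)(2n-3)(d_n-d_{n-1})z^{2n-2}>0 .
\]
As $1+3z^2\ge2z(1+z)$, we get $G'/G>2/(1-z)$. So $(1-z)^2G(z)$ is increasing.
\end{proof}

\begin{prop}\label{prop:potential}
For all $0<\theta<\frac\pi2$, with $\psi=\psi(\theta)$,
\[
-\frac4{\sin^22\psi}<\frac{\Omega}{\psi'^2}<h(\psi).
\]
\end{prop}

\begin{proof}
Fix $\theta$ and put
\[
t_1=\frac{\psi}{\psi'}=\int_0^\theta\frac{\psi'(\vartheta)}{\psi'(\theta)}\,d\vartheta,\qquad
t_2=\frac{\frac\pi2-\psi}{\psi'}=\int_\theta^{\pi/2}\frac{\psi'(\vartheta)}{\psi'(\theta)}\,d\vartheta .
\]

\emph{The upper bound.} By \eqref{eq:tangent} and $\sin\vartheta\le\vartheta$,
\[
0<t_1\le\theta\Bigl(1-s\Bigl(1-\frac{\theta^2}{3\sin^2\theta}\Bigr)\Bigr).
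\]
Using $(1-z)^{-2}\ge1+2z$ for $z<1$, and then $1/\theta\ge\cot\theta$, we obtain
\[
\frac3{t_1^2}\ge\frac3{\theta^2}+2s\Bigl(\frac3{\theta^2}-\frac1{\sin^2\theta}\Bigr)\ge\frac3{\theta^2}+4s\cot^2\theta-2s .
\]
Convexity of $\psi$ gives $\psi\le\theta$ and $\psi'\le(\frac\pi2-\psi)/(\frac\pi2-\theta)$. So Lemma~\ref{lem:E} yields $\psi'^2E(\psi)\le E(\theta)$, and hence
\[
\psi'^2h(\psi)=\frac3{t_1^2}-\psi'^2E(\psi)\ge h(\theta)+4s\cot^2\theta-2s .
\]
The right side exceeds $\Omega$, by \eqref{eq:Omega} and $\tau<s$.

\emph{The lower bound.} For $a,b>0$ let
\begin{align*}
S(a,b)&=\frac{\pi^2}{(a+b)^2}\csc^2\frac{\pi a}{a+b}\\
&=\sum_{n\ge0}\Bigl(\frac1{((n+1)a+nb)^2}+\frac1{(na+(n+1)b)^2}\Bigr).
\end{align*}
The series shows that $S$ decreases in each variable. Since $S(t_1,t_2)=4\psi'^2/\sin^22\psi$, we must prove that $-\Omega<S(t_1,t_2)$.

Write $w=\sin^2\theta$ and $C=\cos^2\theta$. The right side of \eqref{eq:tangent} equals $(1-p\cos2\vartheta)/\rho$, where
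\[
p=\frac{s}{s+2(1-s)w}\in(0,1),\qquad\rho=\frac{2wp}{s}=1-p\cos2\theta .
\]
Let $d=p\sin2\theta$, so that $0<d<2\theta$. Integrating \eqref{eq:tangent} gives $t_1\le(\theta-\frac d2)/\rho$ and $t_2\le(\frac\pi2-\theta+\frac d2)/\rho$. Therefore
\[
S(t_1,t_2)\ge\frac{4\rho^2}{\sin^2(2\theta-d)} .
\]
On $0\le t\le d$ the function $\sin(2\theta-t)$ is positive and concave, so it is at least $(1-t/d)\sin2\theta$. By Taylor's formula,
\begin{align*}
\sin(2\theta-d)&=\sin2\theta-d\cos2\theta-\int_0^d(d-t)\sin(2\theta-t)\,dt\\
&\le\Bigl(\rho-\frac{d^2}3\Bigr)\sin2\theta=\rho\Bigl(1-\frac{2z}3\Bigr)\sin2\theta,
\end{align*}
where $z=d^2/(2\rho)=psC\in(0,1)$. On $[0,1]$ we have $z(1-\frac23z)^2\le\frac29$, so that
\[
4z^2(1-\tfrac23z)^2\le\tfrac89z\le1-(1-\tfrac23z)^2 .
\]
As $\sin^22\theta=4wC$, these inequalities give
\begin{equation}\label{eq:Slower}
wC\,S(t_1,t_2)\ge(1-\tfrac23z)^{-2}\ge1+4z^2 .
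\end{equation}

On the other hand $h(\theta)=3\cot^2\theta+2-\tan^2\theta$. So \eqref{eq:Omega}, $\tau>0$ and $w+C=1$ give
\begin{align*}
-wC\,\Omega&<(4s^2+4s-3)C^2+(4s-2)wC+w^2\\
&=1+4s^2C^2-4(1-s)C .
\end{align*}
Finally $1-p^2\le2(1-p)\le4(1-s)w/s$ and $4wC\le1$, whence
\[
s^2C^2-z^2=(1-p^2)s^2C^2\le4(1-s)swC^2\le(1-s)C .
\]
Thus $-wC\,\Omega<1+4z^2$, and \eqref{eq:Slower} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We compare $U$ with two admissible functions, each having $k-1$ zeros in $(0,\frac\pi2)$. The first, $Y_+$, is the function $u$ of \eqref{eq:u} for $(x,y)=(0,k^2)$. The second is $Y_-(\psi)=\sqrt{\sin2\psi}\;\mathrm{Leg}_{k-1}(\cos2\psi)$, where $\mathrm{Leg}_n$ is the Legendre polynomial of degree $n$. By \eqref{eq:u} and Legendre's equation,
\[
Y_+''+\Bigl(4k^2-\frac{h(\psi)}4\Bigr)Y_+=0,\qquad
Y_-''+\Bigl((2k-1)^2+\frac1{\sin^22\psi}\Bigr)Y_-=0 .
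\]
If $\Phi\ge k$, then by Proposition~\ref{prop:potential} the coefficient of $U$ in \eqref{eq:U} is strictly larger than that of $Y_+$. If $\Phi\le k-\frac12$, it is strictly smaller than that of $Y_-$. Both cases contradict Lemma~\ref{lem:sturm}, since $U$, $Y_+$ and $Y_-$ have the same number of zeros. This proves \eqref{eq:quant}.

Now let $\Gamma^2+\Delta\le\nu$. By Lemma~\ref{lem:monotone}, $\Delta<\Phi_N(\Gamma,\Delta)\le N+\frac12$. If $k$ is an integer with $\Delta<k\le\Phi_N(\Gamma,\Delta)$, then $k\le N$, and \eqref{eq:quant} with Lemma~\ref{lem:monotone} gives $g_{N,k}(\Delta)<\Gamma$. Conversely, $g_{N,k}(\Delta)\le\Gamma$ implies $\Delta<k<\Phi_N(\Gamma,\Delta)+\frac12$. Counting the integers in these two ranges gives \eqref{eq:count}. \qed

\section{Proof of Theorem~\ref{thm:fine}}

In this section $0<g,\Delta\le B$, and implied constants depend only on $B$ unless stated otherwise. Consider the equation
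\begin{equation}\label{eq:v}
v''+\Bigl(\lambda^2+\frac1{4r^2}\Bigr)v=V(r)v,\qquad V(r)=x^2r^2-\frac{4y}{1-r^2}.
\end{equation}
If $g=g_{N,k}(\Delta)$, then substituting $w=1-r^2$ in \eqref{eq:R} shows that
\[
v_0(r)=\sqrt r\,R(1-r^2)
\]
solves \eqref{eq:v} with $\lambda=2\sqrt{x\nu}=4g\sqrt\nu$. The potential $V$ does not involve $N$. We may therefore treat $\lambda$ as a free parameter in the region
\[
\Sigma=\{\lambda\in\mathbb C:\ |\lambda|>\lambda_0,\ |\arg\lambda|<\pi/8\},
\]
where $\lambda_0=\lambda_0(B)$ is large. We write $\eta=\log|\lambda|/|\lambda|$.

\subsection{A solution in the upper half-plane}

In terms of Hankel functions, define
\[
f_+(z)=\sqrt{\pi z/2}\;e^{i\pi/4}H_0^{(1)}(z),\qquad f_-(z)=\sqrt{\pi z/2}\;e^{-i\pi/4}H_0^{(2)}(z),
\]
and $m_\pm(z)=e^{\mp iz}f_\pm(z)$. We use the following standard facts, see \cite[Chapter 7]{Olver}. The functions $f_\pm(\lambda r)$ solve \eqref{eq:v} with $V=0$, and $f_+'f_--f_+f_-'=2i$. In the sector $|\arg z|\le3\pi/4$ the functions $m_\pm$ are bounded, and for $|z|\ge1$,
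\begin{equation}\label{eq:m}
m_\pm(z)=1\mp\frac i{8z}+O(|z|^{-2}),\qquad m_\pm'(z)=O(|z|^{-2}).
\end{equation}
As $z\to0$, both Hankel functions are $O(|\log z|)$, while
\begin{equation}\label{eq:hankel0}
z\frac{d}{dz}H_0^{(1)}(z)\to\frac{2i}\pi,\qquad z\frac{d}{dz}H_0^{(2)}(z)\to-\frac{2i}\pi .
\end{equation}

Let $v$ be the solution of \eqref{eq:v} in $\im r>0$ with the same value and derivative at $r=i$ as $f_+(\lambda r)$. We follow it along the straight segments $[i,0)$ and $[i,1)$. Variation of constants gives
\begin{equation}\label{eq:ab}
v=af_+(\lambda r)+bf_-(\lambda r),\qquad v'=\lambda af_+'(\lambda r)+\lambda bf_-'(\lambda r),
\end{equation}
where
\[
a(r)=1+\frac1{2i\lambda}\int_i^rf_-(\lambda t)Vv\,dt,\qquad b(r)=-\frac1{2i\lambda}\int_i^rf_+(\lambda t)Vv\,dt .
\]

\begin{lem}\label{lem:jost}
The limits $A_0=\lim_{r\to0}(a(r)+ib(r))$ and $A_1=\lim_{r\to1}e^{-i\lambda r}v(r)$ along the two segments exist and are holomorphic in $\lambda\in\Sigma$. They satisfy
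\begin{align*}
A_0&=1+\frac1{2i\lambda}\int_i^0V(t)\,dt+O(\eta^2),\\
A_1&=1-\frac i{8\lambda}+\frac1{2i\lambda}\int_i^1\bigl(1-e^{2i\lambda(t-1)}\bigr)V(t)\,dt+O(\eta^2),
\end{align*}
and both are $1+O(\eta)$.
\end{lem}

\begin{proof}
The function $\mu(r)=e^{-i\lambda r}v(r)$ satisfies
\begin{equation}\label{eq:volterra}
\mu(r)=m_+(\lambda r)+\int_i^rK(r,t)V(t)\mu(t)\,dt,
\end{equation}
where
\[
2i\lambda K(r,t)=m_+(\lambda r)m_-(\lambda t)-m_-(\lambda r)m_+(\lambda t)e^{2i\lambda(t-r)} .
\]
If $t$ precedes $r$ on either segment, then $\arg(\lambda(t-r))\in(\frac{3\pi}8,\frac{7\pi}8)$, so $|e^{2i\lambda(t-r)}|\le1$.

On $[i,0)$ we have $V\ll1$ and $K\ll1/|\lambda|$. Taking suprema in \eqref{eq:volterra} over $[i,r]$ shows that $\mu\ll1$ when $\lambda_0$ is large, and then $\mu(r)=m_+(\lambda r)+O(1/|\lambda|)$. By \eqref{eq:m}, it follows that $f_-(\lambda t)v(t)=m_-(\lambda t)\mu(t)=1+O(1/(1+|\lambda t|))$. Hence
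\[
a(0)=1+\frac1{2i\lambda}\int_i^0V(t)\,dt+O\Bigl(\frac{\log|\lambda|}{|\lambda|^2}\Bigr).
\]
Also $f_+(\lambda t)v(t)\ll|e^{2i\lambda t}|\le e^{-|\lambda t|}$, so $b(0)\ll|\lambda|^{-2}$. This proves the formula for $A_0$.

On $[i,1)$ we have $|r|\ge1/\sqrt2$. By \eqref{eq:m}, the functions $m_\pm(\lambda r)-1$ and their derivatives in $r$ are $O(1/|\lambda|)$. Therefore
\[
2i\lambda K(r,t)=\bigl(1+O(1/|\lambda|)\bigr)\bigl(1-e^{2i\lambda(t-r)}\bigr)+O(|r-t|/|\lambda|).
\]
Put $\omega(t)=\min(|1-t|,1/|\lambda|)$. Since $|r-t|\le|1-t|$, we obtain
\[
K(r,t)=\frac{1-e^{2i\lambda(t-r)}}{2i\lambda}+O\Bigl(\frac{\omega(t)}{|\lambda|}\Bigr),\qquad K(r,t)\ll\omega(t).
\]
As $V(t)\ll1/|1-t|$, we have $\int_i^1\omega|V|\,|dt|\ll\eta$. So \eqref{eq:volterra} gives first $\mu\ll1$, and then $\mu=1+O(\eta)$. By dominated convergence $\mu(r)$ has a limit as $r\to1$. Inserting $\mu=1+O(\eta)$ in \eqref{eq:volterra} at $r=1$ gives the formula for $A_1$.

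Both $A_0$ and $A_1$ are limits of uniformly bounded holomorphic functions of $\lambda$, hence holomorphic.
\end{proof}

\subsection{The phase function}

\begin{prop}\label{prop:phase}
There is a holomorphic function $\Theta$ on $\Sigma$, depending only on $g$ and $\Delta$, such that
\begin{equation}\label{eq:Theta}
\Theta(\lambda)=\lambda+\frac\pi4+\frac{y(\log4\lambda+\gamma)-x^2/6-1/8}{\lambda}+O(\eta^2),
\end{equation}
and such that $\Theta(4g\sqrt\nu)=\pi k$ whenever $g=g_{N,k}(\Delta)$ and $4g\sqrt\nu>\lambda_0$.
\end{prop}

\begin{proof}
Write $V(t)=V_0(t)-2y/(1-t)$, where $V_0(t)=x^2t^2-2y/(1+t)$. By Cauchy's theorem,
\[
\int_i^1\bigl(1-e^{2i\lambda(t-1)}\bigr)V_0\,dt-\int_i^0V_0\,dt=\frac{x^2}3-2y\log2+O(1/|\lambda|).
\]
For the polar part we have $\int_i^0dt/(1-t)=\log(1-i)$, and the substitution $z=2i\lambda(1-t)$ gives
\begin{align*}
\int_i^1\frac{1-e^{2i\lambda(t-1)}}{1-t}\,dt&=\int_0^{2(1+i)\lambda}\frac{1-e^{-z}}z\,dz\\
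&=\log\bigl(2(1+i)\lambda\bigr)+\gamma+O(1/|\lambda|).
\end{align*}
By Lemma~\ref{lem:jost}, the principal logarithm $L=\log(A_1/A_0)$ is holomorphic on $\Sigma$, and
\[
L(\lambda)=\frac i\lambda\Bigl(y(\log4\lambda+\gamma)-\frac{x^2}6-\frac18\Bigr)-\frac{\pi y}{2\lambda}+O(\eta^2).
\]
Hence the holomorphic function
\[
\Theta(\lambda)=\lambda+\frac\pi4+\frac{L(\lambda)-\overline{L(\bar\lambda)}}{2i}
\]
satisfies \eqref{eq:Theta}.

Now let $g=g_{N,k}(\Delta)$ and $\lambda=4g\sqrt\nu>\lambda_0$. Since $R$ is entire, $v_0$ solves \eqref{eq:v} in the upper half-plane, and the Wronskian $v_0v'-v_0'v$ is constant there. We evaluate it at the ends of the two segments. At $r=1$ we have $v_0(1)=0$ and $v_0'(1)=-2$. Moreover $v'$ grows at most logarithmically as $r\to1$, by \eqref{eq:v} and the boundedness of $v$. So the Wronskian equals $2e^{i\lambda}A_1$. Letting $r\to0$ and using \eqref{eq:hankel0} and \eqref{eq:ab}, we find that it also equals
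\[
R(1)\sqrt{\frac{\pi\lambda}2}\,\frac{2i}\pi\bigl(e^{i\pi/4}a(0)-e^{-i\pi/4}b(0)\bigr)=R(1)\sqrt{\frac{2\lambda}\pi}\;e^{3\pi i/4}A_0 .
\]
As $R(1)$ is real, so is $e^{i(\lambda+\pi/4)}A_1/A_0$. Thus $\Theta(\lambda)=\pi k'$ for some $k'\in\Z$.

To identify $k'$, put $r=\cos\theta$ in \eqref{eq:action}. This gives $\pi\Phi_N(g,\Delta)=\int_0^1\sqrt{\lambda^2-V(r)}\,dr$, and so
\begin{equation}\label{eq:Philambda}
|\pi\Phi_N(g,\Delta)-\lambda|\le\int_0^1\min\Bigl(\sqrt{|V(r)|},\frac{|V(r)|}\lambda\Bigr)dr .
\end{equation}
The right side is $O(1)$ for all $\lambda>0$, and $O(\eta)$ for $\lambda>\lambda_0$. Therefore $k'=\Phi_N(g,\Delta)+\frac14+O(\eta)$. By Theorem~\ref{thm:main}, $|k'-k|\le\frac14+O(\eta)$, so $k'=k$ when $\lambda_0$ is large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fine}}

Let $g=g_{N,k}(\Delta)$ and $\lambda=4g\sqrt\nu$. The bound \eqref{eq:Philambda} does not require $\lambda>\lambda_0$, and with \eqref{eq:quant} it gives $\lambda=\kappa+O(1)$. This proves \eqref{eq:fine} when $\lambda\le\lambda_0$. If $\lambda>\lambda_0$, then Proposition~\ref{prop:phase} gives
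\[
\lambda=\kappa-\frac{y(\log4\lambda+\gamma)-1/8}\lambda+\frac{x^2}{6\lambda}+O(\eta^2).
\]
Here $x^2/(6\lambda)=\lambda^3/(96\nu^2)$ and $\nu\gg\lambda^2$. Replacing $\lambda$ by $\kappa$ in these terms changes the right side by $O(\kappa^{-2}\log\kappa)$, and \eqref{eq:fine} follows.

Now fix $\Gamma$ and $\Delta$, and let the implied constants depend on them. Put $\xi_N=\frac4\pi\Gamma\sqrt N+\frac14$ and $k=\lfloor\xi_N\rfloor$. For large $N$ and $j\in\{k,k+1\}$ we have $\Delta<j\le N$, and $g_{N,j}(\Delta)\le2\Gamma$ by \eqref{eq:simple}. So \eqref{eq:fine} yields
\[
\frac4\pi\sqrt N\,\bigl(g_{N,j}(\Delta)-\Gamma\bigr)=j-\xi_N+O\Bigl(\frac{\log N}{\sqrt N}\Bigr).
\]
Hence $g_{N,k}(\Delta)<\Gamma<g_{N,k+1}(\Delta)$, which gives \eqref{eq:exact}, unless $\xi_N$ is within $O(\log N/\sqrt N)$ of an integer $j$. For a given $j$, this confines $N$ to an interval of length $O(\log(j+2))$. Summing over $j\ll\sqrt T$ bounds the number of exceptions by $O(\sqrt T\log T)$. \qed

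\section{Proof of Theorem~\ref{thm:sparse}}

Fix $g,\Delta>0$; all constants may now depend on them. Let
\[
\varphi(z)=\frac1\pi\,\Theta\Bigl(4g\sqrt{z+\tfrac12}\Bigr).
\]
This function is holomorphic for $|z|$ large and $|\arg z|<\pi/5$. By Proposition~\ref{prop:phase}, $\varphi(N)$ is an integer whenever $N$ is large and $N-g^2$ is Juddian. By \eqref{eq:Theta}, $\varphi(z)\ll|z|^{1/2}$, and there is a real constant $c$ such that, uniformly in the sector,
\begin{equation}\label{eq:parabola}
\pi^2\bigl(\varphi(z)-\tfrac14\bigr)^2=16g^2z+\Delta^2\log z+c+o(1),\qquad|z|\to\infty .
\end{equation}
Let $\mathcal D$ be the disc $|t-\frac32|<\frac34$. It contains $[1,2]$ and lies in the sector $|\arg t|\le\pi/6$.

\subsection{Intersections with algebraic curves}

\begin{lem}\label{lem:zeros}
For every $d\ge1$ there are $C_d$ and $X_d$ with the following property. If $X\ge X_d$ and $Q$ is a nonzero real polynomial in two variables of degree at most $d$, then $Q(z,\varphi(z))$ has at most $C_d$ zeros in $[X,2X]$.
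\end{lem}

\begin{proof}
For $t\in\mathcal D$ put
\[
\ell_X(t)=\Delta^{-2}\Bigl(\pi^2\bigl(\varphi(Xt)-\tfrac14\bigr)^2-16g^2Xt-c\Bigr)-\log X .
\]
By \eqref{eq:parabola}, $\ell_X(t)\to\log t$ uniformly on $\mathcal D$ as $X\to\infty$.

The product $Q(z,k)Q(z,\frac12-k)$ is a nonzero polynomial of degree at most $2d$ in $z$ and $(k-\frac14)^2$. When $z=Xt$ and $k=\varphi(Xt)$, this pair of quantities is related to the pair $(t,\ell_X(t))$ by an invertible affine map. So there is a nonzero polynomial $\widetilde Q$ of degree at most $2d$ such that $\widetilde Q(t,\ell_X(t))=0$ whenever $Q(Xt,\varphi(Xt))=0$. We scale $\widetilde Q$ so that its largest coefficient has absolute value one.

If the lemma were false, there would be $X_j\to\infty$ and normalized polynomials $\widetilde Q_j$ such that $\widetilde Q_j(t,\ell_{X_j}(t))$ has at least $j$ zeros in $[1,2]$. Along a subsequence $\widetilde Q_j\to\widetilde Q_\infty\ne0$, and these holomorphic functions converge uniformly on $\mathcal D$ to $\widetilde Q_\infty(t,\log t)$. The limit is not identically zero, because the logarithm is a transcendental function. By Hurwitz's theorem the number of zeros in $[1,2]$ stays bounded along the subsequence, a contradiction.
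\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}

We apply the determinant argument of \cite{BP}. Fix $d\ge1$, let $D=(d+1)(d+2)/2$, and let $X$ be large. The $D$ functions
\[
F_{a,b}(t)=(Xt)^a\varphi(Xt)^b,\qquad a,b\ge0,\quad a+b\le d,
\]
are holomorphic and $O_d(X^d)$ on $\mathcal D$. They take integer values on the set
\[
\mathcal S_X=\{N/X:\ X\le N\le2X,\ N-g^2\text{ is Juddian}\}.
\]

Suppose that $t_1,\dots,t_D$ are distinct points of $\mathcal S_X$ in an interval of length $\delta$. By Newton's interpolation formula, the integer $\det(F_{a,b}(t_j))$ equals $\prod_{j<l}(t_l-t_j)$ times the determinant of the divided differences
\[
F_{a,b}[t_1,\dots,t_j]=\frac1{2\pi i}\oint_{|t-3/2|=2/3}\frac{F_{a,b}(t)\,dt}{(t-t_1)\cdots(t-t_j)}\ll_dX^d .
\]
Hence
\[
\det\bigl(F_{a,b}(t_j)\bigr)\ll_dX^{dD}\delta^{D(D-1)/2}.
\]
Note that $2d/(D-1)=4/(d+3)$. Take $\delta=c_dX^{-4/(d+3)}$, with $c_d>0$ small. Then every such determinant has absolute value less than one, and so vanishes.

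Thus, for any interval $I$ of length $\delta$, the vectors $(F_{a,b}(t))_{a,b}$ with $t\in\mathcal S_X\cap I$ span a proper subspace of $\mathbb R^D$. In other words, the corresponding points $(N,\varphi(N))$ lie on a single algebraic curve of degree at most $d$. By Lemma~\ref{lem:zeros} there are at most $C_d$ of them. Covering $[1,2]$ by $O(1/\delta)$ such intervals gives
\[
\#\mathcal S_X\ll_dX^{4/(d+3)} .
\]
Choosing $d$ with $4/(d+3)\le\varepsilon$ and summing over dyadic $X\le T$ proves the theorem. \qed

\end{document}
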